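\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rad}{rad}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{Power saving error terms in the count of\\ locally soluble varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
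\maketitle

\begin{abstract}
Consider a family of varieties over $\PP^n_\Q$ whose fibres are pseudo-split in codimension at most one. We prove that the proportion of everywhere locally soluble fibres of height at most $B$ differs from its limit by $O_\epsilon(B^{-2/3+\epsilon})$. The exponent is the same for every family. This gives a power saving in the density theorems of Poonen--Voloch, Bright--Browning--Loughran and Loughran--Smeets. Over any other number field, we obtain the error exponent of Schanuel's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Poonen and Voloch \cite{PV} conjectured that the proportion of Fano hypersurfaces over $\Q$ with a rational point is a product of local densities. They supported this by proving that the proportion of everywhere locally soluble hypersurfaces is such a product, as Poonen and Stoll \cite{PS} had done for hyperelliptic curves. Bright, Browning and Loughran \cite{BBL} extended this theorem to all families over projective space with split fibres in codimension one, and Loughran and Smeets \cite{LS} found the exact condition under which the density is positive. The densities have been computed in several cases (see for example \cite{BCF,BCFJK}), and other bases have been studied in \cite{BHB,Hu}. The theorems of \cite{PV,BBL,LS} assert that a limit exists, and give no rate of convergence. This leaves the problem of deciding whether the error term always saves a power of the height.

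We show that it does, with an exponent independent of the family. Let $F$ be a number field of degree $d$, let $n\geq1$, and let $\pi:X\to\PP^n_F$ be a morphism of finite type. Write $X^{\rm sm}$ for the open subscheme on which $\pi$ is smooth. A smooth scheme over a field is {\it pseudo-split} \cite{LSS} if each element of the absolute Galois group fixes one of its geometric irreducible components. Our hypothesis is the following.
\begin{itemize}
\item[$(*)$] The fibre of $X^{\rm sm}$ over each point of codimension $0$ or $1$ of the base is pseudo-split.
\end{itemize}
This holds for the families of \cite{BBL}. When $X$ is smooth, proper and irreducible and the generic fibre is geometrically integral, failure of $(*)$ forces the locally soluble fibres to have density zero \cite{LS}.

Let $H(x):=\prod_v\max_i|x_i|_v$ be the height on $\PP^n(F)$ relative to $F$, and put
\[
N(\pi;B):=\#\{x\in\PP^n(F):H(x)\leq B,\ X_x(F_v)\neq\emptyset\text{ for all places }v\}.
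\]
Let $\sigma_v$ be the probability that the fibre over $[t]$ has an $F_v$-point, for $t$ uniformly distributed in $\{t\in F_v^{n+1}:\max_i|t_i|_v\leq 1\}$. Schanuel \cite{Sch} proved that $\PP^n(F)$ has $c_{F,n}B^{n+1}+O(B^{n+1-1/d})$ points of height at most $B$, with an extra factor $\log B$ in the error when $n=d=1$. Set
\[
\alpha:=2/3\quad\text{if }F=\Q,\qquad\qquad\alpha:=1/d\quad\text{if }F\neq\Q.
\]

\begin{Theorem}\label{T:proj}
If $\pi:X\to\PP^n_F$ satisfies $(*)$, then
\[
N(\pi;B)=c_{F,n}\prod_v\sigma_v\cdot B^{n+1}+O_{\pi,\epsilon}(B^{n+1-\alpha+\epsilon}).
\]
When $d\geq3$, the $\epsilon$ may be omitted.
\end{Theorem}

\noindent Thus for $d\geq3$ the locally soluble fibres are counted with the error term that Schanuel obtained for all fibres. We know of no earlier power saving for general families. The theorem applies, for instance, to diagonal hypersurfaces of any degree in at least four variables. No explicit criterion for local solubility is needed.

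There is a corresponding result for families with integer parameters.

\begin{Theorem}\label{T:aff}
Let $m\geq2$, let $X\to\A^m_\Q$ be a morphism of finite type satisfying $(*)$, and let $R\subset\R^m$ be a bounded box. The number of $t\in\Z^m\cap BR$ for which $X_t$ is everywhere locally soluble is
\[
\Vol\{t\in BR:X_t(\R)\neq\emptyset\}\prod_p\Vol\{t\in\Z_p^m:X_t(\Q_p)\neq\emptyset\}+O_\epsilon(B^{m-2/3+\epsilon}).
\]
\end{Theorem}

Solubility at a large prime can fail only above a subset of codimension two, so one might expect the true error here to be $O_\epsilon(B^{m-1+\epsilon})$. This is false, already for a linear family of quadric surfaces.

\begin{Theorem}\label{T:omega}
Let $N(B)$ be the number of pairs of positive integers $s,t\leq B$ with $s\equiv t\equiv1\pmod4$ such that the quadric
\begin{equation}\label{eq:quadric}
x_0^2=sx_1^2+tx_2^2+(s+t)x_3^2
\end{equation}
has a rational point. There are no constants $c$ and $\theta<7/6$ with $N(B)=cB^2+O(B^\theta)$.
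\end{Theorem}

\noindent Substituting $s=4s'+1$ and $t=4t'+1$, we see that the best exponent which could replace $2/3$ in Theorem~\ref{T:aff} lies between $2/3$ and $5/6$. We do not determine it, and we do not claim that the exponent in Theorem~\ref{T:proj} is optimal.

\subsubsection*{Outline of the proofs}

The existing proofs impose solubility at the primes up to some bound $M$, and discard the remaining primes using Ekedahl's sieve \cite{Ek}. The modulus needed for the first step grows exponentially with $M$. Hence even Bhargava's quantitative form of the sieve \cite{Bh} leads in this way only to a logarithmic saving. Ordinary inclusion--exclusion is not available, since solubility over $\Q_p$ need not be determined by the parameters modulo any fixed power of $p$.

For binary quartic forms, Shankar and Taniguchi \cite[\S5]{ST} deal with the latter difficulty by writing the indicator of solubility as a series of periodic functions with sparse supports. They sum the terms of small period by lattice point counting and Poisson summation, and the rest by a tail estimate. We use this device. Their series is obtained from an explicit study of binary quartics. For a general family, we use quantifier elimination to show that solubility depends only on the leading $p$-adic terms of finitely many polynomials. (For earlier uses of model theory in this subject, see \cite{BBL,De}.) This produces a series whose $j$th term has period $p^{j+1}$ and support of volume $O(p^{-j-1})$, whatever the singularities of these polynomials may be.

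Such a series gives the saving $B^{-1/2+\epsilon}$, which is enough when $F\neq\Q$. The obstacle to doing better is the first term, with period $p^2$ and support of volume $O(p^{-2})$. Here we use the fact that solubility does not depend on the choice of a uniformizer. It forces the first term, on each residue class modulo $p$, to depend only on the {\it ratio} of two affine linear forms. The Fourier transform of such a function is small and supported on a plane, and this yields the exponent $2/3$.

\medskip

In \S\ref{s:general} we state a version of our results for general local weights, and in \S\ref{s:qe} we check that local solubility is such a weight. The periodic approximations are built in \S\ref{s:approx}. We prove the equidistribution estimate for their first terms in \S\ref{s:fourier}, and the tail estimate in \S\ref{s:unif}. The main theorems are proved in \S\ref{s:proofs}.

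\section{Results for general local weights}\label{s:general}

Let $\cO$ be the ring of integers of $F$, and fix $m\geq2$. For a finite place $v$, we write $\cO_v$, $\fp$, $\F_v$ and $q=q_v$ for the valuation ring of $F_v$, the prime ideal, the residue field and its size. We let $\varpi$ be a uniformizer, and normalize $v$ by $v(\varpi)=1$. Haar measures are normalized so that $\cO_v^m$ has volume $1$, and so that $\cO^m$ has covolume $1$ in $F_\infty^m$, where $F_\infty:=F\otimes\R$. For a closed subset $Z\subset\A^m_F$, we write $Z(\F_v)$ for the $\F_v$-points of its closure in $\A^m_\cO$.

Let $(\phi_v)$ be a system of functions $\phi_v:\cO_v^m\to\C$, indexed by the finite places, with $|\phi_v|\leq1$. We call it {\it admissible} if there are nonzero polynomials $f_1,\dots,f_\ell\in\cO[t_1,\dots,t_m]$, a closed subset $Z\subset\A^m_F$ of codimension at least $2$, a finite set $S$ of places, and an integer $c\geq3$ with the following properties. In (a) and (b), the points $t,t'\in\cO_v^m$ are assumed not to be zeros of any $f_i$.
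\begin{itemize}
\item[(a)] If $v\in S$ and $f_i(t')/f_i(t)\in1+\fp^c$ for all $i$, then $\phi_v(t')=\phi_v(t)$.
\item[(b)] If $v\notin S$ and there is a $\lambda\in\cO_v^\times$ such that $f_i(t')/f_i(t)\in\lambda^{v(f_i(t))}(1+\fp)$ for all $i$, then $\phi_v(t')=\phi_v(t)$.
\item[(c)] If $v\notin S$ and the reduction of $t$ is not in $Z(\F_v)$, then $\phi_v(t)=1$.
\end{itemize}
These properties persist when $S$, $Z$, $c$ or the list of polynomials is enlarged. In particular, a product of two admissible systems is admissible. For $t\in\cO^m\setminus Z(F)$, the product $\phi(t):=\prod_v\phi_v(t)$ has only finitely many factors different from $1$.

We say that $R\subset F_\infty^m$ is {\it $K$-regular} if it lies in the ball of radius $K$ about the origin, and the $\delta$-neighbourhood of its boundary has volume at most $K\delta$ for $0<\delta\leq1$.

\begin{Theorem}\label{T:general}
Let $(\phi_v)$ be admissible, let $R$ be $K$-regular, and let $B\geq2$. Then
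\[
\sum_{\substack{t\in\cO^m\cap B^{1/d}R\\ t\notin Z(F)}}\phi(t)=\Vol(R)\prod_v\int_{\cO_v^m}\phi_v\cdot B^m+O_{\phi,K,\epsilon}(B^{m-\alpha+\epsilon}).
\]
When $d\geq3$, the $\epsilon$ may be omitted.
\end{Theorem}

The weights are allowed to take negative values, which gives a further application. Poonen and Stoll \cite{PS} call a place {\it deficient} for a curve of genus $g$ if the curve has no divisor of degree $g-1$ over the completion. They show that the Jacobian is {\it odd} exactly when the number of deficient places is odd. In that case the Tate--Shafarevich group, if finite, has order twice a square. They also show that the hyperelliptic curves with odd Jacobian have a density $\rho_g$.

\begin{Corollary}\label{C:odd}
Let $g\geq2$ be even. Among the curves $y^2=a_0x^{2g+2}+\dots+a_{2g+2}$ of genus $g$ with $a_i\in\Z\cap[-B,B]$, the proportion with odd Jacobian is $\rho_g+O_\epsilon(B^{-2/3+\epsilon})$.
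\end{Corollary}

\section{Admissibility of local solubility}\label{s:qe}

In this section we verify Properties (a), (b) and (c) for local solubility. The first two hold for every first order condition.

\begin{proposition}\label{p:qe}
Let $\Theta(t_1,\dots,t_m)$ be a first order formula in the language of rings with parameters in $\cO$. Let $\phi_v$ be the characteristic function of the set of $t\in\cO_v^m$ for which $\Theta(t)$ holds in $F_v$. Then $(\phi_v)$ satisfies {\rm(a)} and {\rm(b)} for suitable $f_i$, $S$ and $c$.
\end{proposition}

\begin{proof}
Pas \cite[Theorem 4.1]{Pas} proves that the theory of henselian valued fields of residue characteristic zero, equipped with an angular component map ${\rm ac}$, eliminates quantifiers over the valued field. Apply this to $\Theta$, treating its parameters as additional variables and then specializing them. We obtain nonzero polynomials $f_i\in\cO[t]$ and an equivalent formula $\Theta'$ which, away from the zeros of the $f_i$, is a statement in the residue field and value group about the elements ${\rm ac}(f_i(t))$ and $v(f_i(t))$. By compactness, there is a finite set $S$ such that $\Theta$ and $\Theta'$ are equivalent in $F_v$ for $v\notin S$, for {\it every} angular component map on $F_v$.

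Each uniformizer $\varpi$ gives such a map, namely ${\rm ac}_\varpi(x):=x\varpi^{-v(x)}\bmod\fp$. If $t$, $t'$ and $\lambda$ are as in (b), then for all $i$ we have
\[
v(f_i(t'))=v(f_i(t)),\qquad{\rm ac}_{\lambda\varpi}(f_i(t'))={\rm ac}_\varpi(f_i(t)).
\]
So $\Theta'(t')$ holds for ${\rm ac}_{\lambda\varpi}$ if and only if $\Theta'(t)$ holds for ${\rm ac}_\varpi$. Since $\Theta$ does not involve ${\rm ac}$, this proves~(b).

For $v\in S$ we use the theorem of Macintyre \cite{Ma}, as extended to finite extensions of $\Q_p$ in \cite[Theorem 5.6]{PR}. It states that $F_v$ eliminates quantifiers once we add predicates for the $k$th powers, for all $k$, and constants for a basis of $\cO_v/p\cO_v$. These constants can be chosen in $\cO$. Hence $\Theta(t)$ depends only on the valuations and the classes modulo $k$th powers of finitely many polynomials in $\cO[t]$, for some $k$. Add these polynomials to the list, and choose $c$ so large that $1+\fp^c$ consists of $k$th powers for each $v\in S$. This proves (a).
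\end{proof}

Property (c) follows from a standard argument (compare \cite{BBL,LS}), which we include since we make no smoothness or properness assumption on $X$.

\begin{lemma}\label{l:split}
Let $Y$ be $\PP^n$ or $\A^m$, and suppose that $X\to Y_F$ satisfies $(*)$. There is a closed subset $Z\subset Y_F$ of codimension at least $2$ such that, for all but finitely many $v$, we have $X_y(F_v)\neq\emptyset$ for every $y\in Y(\cO_v)$ whose reduction is not in $Z(\F_v)$.
\end{lemma}

\begin{proof}
Spread the family out over a ring of $S$-integers. Let $\eta\in Y_F$ have codimension at most $1$. We spread out the scheme of geometric components of $X^{\rm sm}_\eta$. This gives a normal dense open subscheme $U_\eta$ of the closure of $\eta$, and a factorization $X^{\rm sm}|_{U_\eta}\to U_\eta'\to U_\eta$, where the first map has geometrically irreducible fibres and the second is finite \'etale. The fundamental group of $U_\eta$ is a quotient of the absolute Galois group of $\eta$. By $(*)$, each Frobenius element therefore has a fixed point on the fibre of $U_\eta'$. Hence the fibre of $X^{\rm sm}$ over any point of $U_\eta(\F_v)$ has a geometrically irreducible component. By the Lang--Weil estimate, it has an $\F_v$-point once $q_v$ exceeds a bound depending only on the family and $\eta$.

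Apply this first to the generic point $\eta_0$, and then to the finitely many points of codimension $1$ of $Y_F$ outside $U_{\eta_0}$. Let $Z$ be the closure of the part of $Y_F$ which is left uncovered. For all but finitely many $v$, the sets $U_\eta(\F_v)$ cover the complement of $Z(\F_v)$. Hensel's lemma completes the proof.
\end{proof}

\section{Periodic approximations of admissible weights}\label{s:approx}

From now until the end of \S\ref{s:sum} we fix an admissible system, on which implied constants may depend. In \S\ref{s:vol} we bound the volume of the set on which the leading term of a polynomial varies rapidly. We construct the approximations in \S\ref{s:constr}, and describe their first terms in \S\ref{s:first}.

\subsection{A volume estimate}\label{s:vol}

Let $f\in\cO_v[t_1,\dots,t_m]$ be nonzero of degree at most $D$, and let $j\geq0$. For $t\in\cO_v^m$, let $\gamma_j(t)$ be the least valuation of a coefficient of $f(t+\varpi^ju)\in\cO_v[u_1,\dots,u_m]$. It depends only on $t$ modulo $\fp^j$. Define
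\[
W_j=W_j(f):=\{t\in\cO_v^m:v(f(t))>\gamma_j(t)\},
\]
and put $W_j:=\cO_v^m$ for $j<0$. We record three properties of these sets, for $j\geq0$.
\begin{itemize}
\item[(W1)] A point $t+\varpi^ju$ lies in $W_j$ if and only if $u\bmod\fp$ is a zero of the nonzero polynomial $\varpi^{-\gamma_j(t)}f(t+\varpi^ju)\bmod\fp$. In particular, $W_j$ is a union of cosets modulo $\fp^{j+1}$.
\item[(W2)] We have $t\notin W_j$ if and only if $f(t)\neq0$ and $f(t+\varpi^ju)/f(t)\in\cO_v[u]$. In particular, $W_{j+1}\subset W_j$.
\item[(W3)] Suppose that $t\notin W_j$ and that $f_1$ divides $f$. Then $f_1(t')/f_1(t)\in1+\fp^k$ whenever $k\geq1$ and $t'\equiv t\pmod{\fp^{j+k}}$.
\end{itemize}
The first two restate the definition. For the third, note that Gauss's lemma and (W2) give $f_1(t+\varpi^ju)/f_1(t)\in\cO_v[u]$.

The next lemma is an analogue of Serre's bound \cite[\S3]{Se} for the reductions of a $p$-adic hypersurface. What matters for us is its uniformity in $f$ and $v$.

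\begin{lemma}\label{l:vol}
We have $\Vol(W_j(f))\ll q^{-j-1}$, with a constant depending only on $D$, $m$ and $d$.
\end{lemma}

\begin{proof}
Put $\kappa:=v((D!)^m)$, so that $q^\kappa\leq(D!)^{md}$. Let $j\geq0$ and $t\in W_j$, and set $P(u):=\varpi^{-\gamma_j(t)}f(t+\varpi^ju)$. Then $P(0)\in\fp$, and $P-P(0)$ has a unit coefficient. By Lagrange interpolation, there is an $e\in\{0,\dots,D\}^m$ with $v(P(e)-P(0))\leq\kappa$. So the one variable polynomial $P(xe)$ has a nonconstant coefficient of valuation at most $\kappa$. It follows that $P(xe)$ has a root in $\overline{F_v}$ of valuation greater than $-\kappa$. Otherwise the factorization $P(xe)=P(0)\prod_i(1-x/x_i)$ would give every nonconstant coefficient valuation at least $1+\kappa$.

Thus $W_j$ is covered by the $(D+1)^m$ sets $E_e$, where $E_e$ consists of those $t$ for which $f(t+xe)$ is a nonzero polynomial in $x$ with a root of valuation greater than $j-\kappa$. For fixed $t$, the elements $x\in\cO_v$ with $t+xe\in E_e$ lie in at most $D$ cosets of $\fp^{j-\kappa+1}$. By translation invariance,
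\[
\Vol(E_e)=\int_{\cO_v^m}\int_{\cO_v}1_{E_e}(t+xe)\,dx\,dt\leq Dq^{\kappa-j-1}.\qedhere
\]
\end{proof}

\subsection{Construction of the approximations}\label{s:constr}

We first make two preparations. Choose a nonzero $h\in\cO[t]$ vanishing on $Z$. After a change of variables in ${\rm GL}_m(\Z)$, its leading coefficient as a polynomial in $t_m$ is a constant, and we add the primes dividing this constant to $S$. Since $\dim Z\leq m-2$, there is also a nonzero $g\in\cO[t_1,\dots,t_{m-1}]$ vanishing on $Z$.

Next, let $Z_0$ be an irreducible component of $Z$ of codimension $2$. The local ring of $\A^m_F$ at its generic point is regular of dimension $2$. Choose generators $y_1,y_2\in\cO[t]$ of its maximal ideal, and let $e_i$ be the order of $f_i$ in this ring. Then
\begin{equation}\label{eq:normal}
f_i=\sum_{k=0}^{e_i}c_{ik}\,y_1^ky_2^{e_i-k},
\end{equation}
where the $c_{ik}$ lie in the local ring and, for each $i$, one of them is a unit. Since $F$ has characteristic zero, $dy_1$ and $dy_2$ are independent at the generic point of $Z_0$. We may therefore choose a closed subset $Z'\subset Z$, of codimension at least $3$ in $\A^m$, and enlarge $S$, so that the following holds for $v\notin S$. Each $z\in Z(\F_v)\setminus Z'(\F_v)$ lies on the reduction of such a component $Z_0$, the $c_{ik}$ are regular at $z$, for each $i$ some $c_{ik}(z)$ is nonzero, and $dy_1(z)$, $dy_2(z)$ are linearly independent.

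Put $f:=f_1\cdots f_\ell$ and $W_j:=W_j(f)$. Write $[Z]$ and $[Z']$ for the sets of points of $\cO_v^m$ reducing into $Z(\F_v)$ and $Z'(\F_v)$. For $v\in S$, let $\Omega_v^{(j)}:=W_{j-c}$ for $j\geq1$. For $v\notin S$, let
\[
\Omega_v^{(1)}:=[Z],\qquad\Omega_v^{(2)}:=([Z]\cap W_1)\cup[Z'],\qquad\Omega_v^{(j)}:=[Z]\cap W_{j-1}\quad(j\geq3).
\]
These sets decrease with $j$, and $\Omega_v^{(j)}$ is a union of cosets modulo $\fp^j$. Let $\Phi_v^{(0)}:=1$. For $j\geq1$, let $\Phi_v^{(j)}$ be the function which is $0$ on $\Omega_v^{(j+1)}$ and agrees with $\phi_v$ elsewhere, and put
\[
\phi_v^{(j)}:=\Phi_v^{(j)}-\Phi_v^{(j-1)}.
\]

\begin{proposition}\label{p:approx}
For $j\geq1$, the function $\phi_v^{(j)}$ is bounded by $2$, is periodic modulo $\fp^{j+1}$, and is supported on $\Omega_v^{(j)}$. There is a constant $C$, independent of $v$ and $j$, such that $\Vol(\Omega_v^{(j)})\leq Cq^{-j-1}$.
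\end{proposition}

\begin{proof}
By (W3) and Properties (a), (b) and (c), the function $\phi_v$ is constant on each coset modulo $\fp^j$ outside $\Omega_v^{(j)}$. This gives the periodicity. The bound and the support are clear from the definition, using (c) when $j=1$.

For the finitely many $v\in S$, the volume bound follows from Lemma~\ref{l:vol}. Let $v\notin S$. We have $\Vol([Z])\ll q^{-2}$ and $\Vol([Z'])\ll q^{-3}$. For $j\geq2$, the substitution $t=t_0+\varpi u$ identifies the part of $W_{j-1}(f)$ in a coset modulo $\fp$ with the set $W_{j-2}$ of the polynomial $f(t_0+\varpi u)$. By Lemma~\ref{l:vol}, it has relative volume $O(q^{-j+1})$. Multiplying by $\Vol([Z])$ gives the result.
\end{proof}

\subsection{The shape of the first approximation}\label{s:first}

Call a function on $\F_v^m$ {\it conical} if it has the form $u\mapsto\psi(\eta(u))$, where $\eta:\F_v^m\to\F_v^2$ is a surjective affine linear map, $|\psi|\leq2$, and $\psi(\lambda y)=\psi(y)$ for all $y\in\F_v^2$ and $\lambda\in\F_v^\times$.

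\begin{proposition}\label{p:conical}
For every $v$ and $t_0\in\cO_v^m$, the function $u\mapsto\phi_v^{(1)}(t_0+\varpi u)$ on $\F_v^m$ is conical.
\end{proposition}

\begin{proof}
The function is constant if $v\in S$ (since $c\geq3$), or if $t_0\notin[Z]$, or if $t_0\in[Z']$. In the remaining case, let $z$ be the reduction of $t_0$, and use the notation of \eqref{eq:normal}. The map
\[
\eta(u):=\varpi^{-1}\bigl(y_1(t_0+\varpi u),\,y_2(t_0+\varpi u)\bigr)\bmod\fp
\]
is affine linear, and is surjective because $dy_1(z)$ and $dy_2(z)$ are independent. Let $P_i$ be the nonzero binary form of degree $e_i$ with coefficients $c_{ik}(z)$. Then \eqref{eq:normal} gives a congruence of polynomials
\[
\varpi^{-e_i}f_i(t_0+\varpi u)\equiv P_i(\eta(u))\pmod\fp.
\]
By (W1), the point $t_0+\varpi u$ lies in $\Omega_v^{(2)}$ exactly when $\prod_iP_i(\eta(u))=0$.

Now let $t=t_0+\varpi u$ and $t'=t_0+\varpi u'$ with $\eta(u')=\lambda\eta(u)$ for a unit $\lambda$. Either both points lie in $\Omega_v^{(2)}$ or neither does. In the first case, $\phi_v^{(1)}$ equals $-1$ at both. In the second, $v(f_i(t))=e_i$ and $f_i(t')/f_i(t)\equiv\lambda^{e_i}\pmod\fp$ for all $i$. Then $\phi_v(t')=\phi_v(t)$ by Property (b).
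\end{proof}

\section{Fourier analysis of conical functions}\label{s:fourier}

In this section $F=\Q$. We show that a product of conical functions with period $a$ equidistributes in regions whose diameter is only slightly larger than $\sqrt a$.

\begin{proposition}\label{p:fourier}
Let $a$ be squarefree, let $G_p$ be a conical function on $\F_p^m$ for each $p\mid a$, and let $G:=\prod_{p\mid a}G_p$ have mean value $\nu$. Let $R$ be $K$-regular, let $Y\geq\sqrt a$, and let $R'$ be a translate of $YR$. Then
\[
\sum_{u\in\Z^m\cap R'}G(u)=\nu\Vol(R')+O_{K,\epsilon}\bigl(a^\epsilon Y^m(a/Y^2)^{1/3}\bigr).
\]
\end{proposition}

For $\xi\in\Z^m$, put $\widehat G(\xi):=a^{-m}\sum_{u\bmod a}G(u)e^{-2\pi i\xi\cdot u/a}$. We first bound these coefficients on average.

\begin{lemma}\label{l:fourier}
For $\Xi>0$, we have
\[
\sum_{0<|\xi|\leq\Xi}|\widehat G(\xi)|\ll_\epsilon a^{-1+\epsilon}\,\Xi^2(1+\Xi/a)^{m-2}.
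\]
\end{lemma}

\begin{proof}
Write $G_p=\psi\circ\eta$. The Fourier transform of $G_p$ is supported on the plane $\Pi_p\subset\F_p^m$ spanned by the linear parts of the two coordinates of $\eta$. A nontrivial character of $\F_p^2$ sums to $p-1$ on one punctured line through the origin, and to $-1$ on each of the other $p$. Since $\psi$ is constant on punctured lines, the nonzero frequencies have coefficients at most $2p^{-2}(1+(p-1)+p)=4/p$.

For $e\mid a$, let $\Lambda_e$ be the lattice of vectors in $\Z^m$ which reduce into $\Pi_p$ for all $p\mid e$. Let $k$ be the greatest common divisor of $a$ and the coordinates of $\xi$. By the Chinese remainder theorem, $|\widehat G(\xi)|\leq4^{\omega(a)}k/a$, and $\widehat G(\xi)=0$ unless $\xi/k\in\Lambda_{a/k}$.

Any $j\geq2$ vectors in $\Lambda_e$ have rank at most $2$ modulo each $p\mid e$, so their $j\times j$ minors are divisible by $e^{j-2}$. By Hadamard's inequality, the successive minima of $\Lambda_e$ satisfy $\lambda_1\cdots\lambda_j\geq e^{j-2}$. Also $\lambda_1\geq1$. For $T\geq1$, the number of vectors in $\Lambda_e$ of length at most $T$ is therefore
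\[
\ll\max_{0\leq j\leq m}\frac{T^j}{\lambda_1\cdots\lambda_j}\ll T^2(1+T/e)^{m-2},
\]
and for $T<1$ there are no nonzero ones. Take $e=a/k$ and $T=\Xi/k$, and sum over $k\mid a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fourier}]
Let $1\leq L\leq Y$. Let $w$ be the convolution of $1_{R'}$ with $L^{-m}\rho(\cdot/L)$, where $\rho\geq0$ is a fixed smooth function of integral $1$ supported in the unit ball. Then $w=1_{R'}$ except within distance $L$ of the boundary of $R'$. So replacing $1_{R'}$ by $w$ changes the sum by $O(a^\epsilon LY^{m-1})$. Poisson summation gives
\[
\sum_{u\in\Z^m}G(u)w(u)=\sum_{\xi\in\Z^m}\widehat G(\xi)\,\widehat w(-\xi/a),
\]
and the term $\xi=0$ is $\nu\Vol(R')$. We have $\widehat w(x)\ll Y^m(1+L|x|)^{-m-1}$. Applying Lemma~\ref{l:fourier} with $\Xi=2^ia/L$ for $i\geq0$, we find that the other terms contribute $O(a^{1+\epsilon}Y^m/L^2)$. The choice $L=(aY)^{1/3}$, which lies in $[1,Y]$, proves the proposition.
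\end{proof}

\section{A uniformity estimate}\label{s:unif}

We return to a general number field. For a nonzero ideal $\fr=\prod\fp_v^{j_v}$ of $\cO$, define
\[
\phi(\fr;t):=\prod_{v\mid\fr}\phi_v^{(j_v)}(t),\qquad\Omega_\fr:=\cO^m\cap\bigcap_{v\mid\fr}\Omega_v^{(j_v)},\qquad\beta(\fr):=\frac{(2C)^{\omega(\fr)}}{\Nm(\fr\rad\fr)}.
\]
Here $\Nm$ is the absolute norm, $\omega(\fr)$ is the number of primes dividing $\fr$, and $\rad\fr$ is their product. The set $\Omega_\fr$ is a union of cosets modulo $\fr$, and has density at most $2^{-\omega(\fr)}\beta(\fr)$. The function $\phi(\fr;\cdot)$ is supported on $\Omega_\fr$, is periodic modulo $\fr\rad\fr$, and is bounded by $2^{\omega(\fr)}$. By considering the Euler product, we see that
\begin{equation}\label{eq:beta}
\sum_\fr\beta(\fr)\,\Nm\fr^{1-\epsilon}<\infty\qquad\text{for every }\epsilon>0.
\end{equation}

The finiteness of the class group and the unit theorem show that every nonzero ideal $\fn$, viewed as a lattice in $F_\infty$, has all its successive minima $\asymp\Nm\fn^{1/d}$. Hence
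\begin{equation}\label{eq:coset}
\text{a coset of $\fn$ in $\cO$ has $O_K(1+B/\Nm\fn)$ elements of length at most $KB^{1/d}$.}
\end{equation}
Let $\mathcal B$ be the set of $t\in\cO^m$ whose coordinates all have length at most $KB^{1/d}$. The following estimate extends the geometric sieve of \cite{Ek,Bh} to the sets $\Omega_\fr$.

\begin{proposition}\label{p:unif}
For $1\leq M\leq B$, we have
\[
\#\{t\in\mathcal B:t\in\Omega_\fr\text{ for some $\fr$ with }\Nm\fr>M\}\ll_{K,\epsilon}B^{m+\epsilon}/M.
\]
\end{proposition}

\begin{proof}
A point of $\Omega_\fr$ lies in $\Omega_\fd$ for every $\fd\mid\fr$. So each $t$ being counted lies in some $\Omega_{\fd\fp}$, where $\fp$ is prime and $\Nm\fd\leq M<\Nm(\fd\fp)$. By \eqref{eq:coset} and \eqref{eq:beta}, those with $\Nm(\fd\fp)\leq B$ number
\[
\ll B^m\sum_{\Nm\fr>M}\beta(\fr)\ll B^mM^{-1+\epsilon}.
\]

Now fix $\fd$ with $\Nm\fd\leq M$, put $Y:=B/\Nm\fd\geq1$, and consider the primes $\fp$ of norm $q>Y$. We claim that
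\begin{equation}\label{eq:claim}
\#\Bigl(\mathcal B\cap\bigcup_{\Nm\fp>Y}\Omega_{\fd\fp}\Bigr)\ll\beta(\fd)\,\Nm\fd^m\,Y^{m-1}\log B.
\end{equation}
The right hand side equals $\beta(\fd)\,\Nm\fd\cdot B^{m-1}\log B$. By \eqref{eq:beta}, its sum over $\fd$ is $O(B^{m-1+\epsilon})$. So the claim implies the proposition.

The set $\Omega_\fd$ consists of at most $\beta(\fd)\,\Nm\fd^m$ cosets modulo $\fd$. By \eqref{eq:coset}, each of them meets $\mathcal B$ in a product $I_1\times\dots\times I_m$, where $\#I_i\ll Y$, and each class modulo $\fd\fp$ contains $O(1)$ elements of $I_i$. We shall use the elementary fact that a nonzero polynomial of bounded degree in $k$ variables over a field has $O(Y^{k-1})$ zeros on a product of $k$ sets of size $O(Y)$. There are three cases.

First suppose that $\fp\in S$. Then $Y<q\ll1$, and the trivial bound suffices.

Next suppose that $\fp\notin S$ and $\fp\nmid\fd$. Then $t$ reduces into $Z(\F_v)$, so $\fp$ divides both $g(t_1,\dots,t_{m-1})$ and $h(t)$. In each coset modulo $\fd$ there are $O(Y^{m-1})$ points at which $g$ vanishes. For any other choice of $t_1,\dots,t_{m-1}$, the value of $g$ has $O(\log B)$ prime factors $\fp$. For each of these, the condition $\fp\mid h(t)$ confines $t_m$ to $O(1)$ classes modulo $\fd\fp$, and hence to $O(1)$ values. This gives \eqref{eq:claim} in this case.

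Finally, suppose that $\fp\notin S$ and $\fp^j\parallel\fd$ with $j\geq1$. There are $O(\log B)$ such primes. Since $t\in\Omega_v^{(j+1)}$, either $t\in W_j$, or else $j=1$ and $t\in[Z']$. Fix a coset modulo $\fd$ and a point $t_0$ in it. By (W1), the first condition says that $\varpi^{-j}(t-t_0)\bmod\fp$ is a zero of a nonzero polynomial of degree at most $\deg f$. This vector determines $t$ up to $O(1)$ choices, so there are $O(Y^{m-1})$ such $t$ in the coset. The second condition holds on only $O(\beta(\fd)\,\Nm\fd^m/q)$ cosets, because $\Vol([Z'])\ll q^{-3}$. Each of them has $O(Y^m)$ points in $\mathcal B$, and $1/q<1/Y$. This proves \eqref{eq:claim}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Summing an admissible weight}\label{s:sum}

We prove Theorem~\ref{T:general} in three steps. Put $M:=B^{2/3}$ if $F=\Q$, and $M:=B^{1/2}$ otherwise.

\medskip\noindent{\bf Step 1: Truncation.}
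Let $\phi_M(t):=\sum_{\Nm\fr\leq M}\phi(\fr;t)$. Suppose that $t$ lies in no $\Omega_\fr$ with $\Nm\fr>M$. Then $t$ lies in only finitely many of the sets $\Omega_v^{(j)}$. Hence $\phi_v(t)=1+\sum_{j\geq1}\phi_v^{(j)}(t)$ for every $v$, and expanding the product gives $\phi(t)=\phi_M(t)$.

For any $t\in\mathcal B\setminus Z(F)$, the primes of the ideals $\fr$ with $t\in\Omega_\fr$ all divide a single nonzero element of $\cO$ of norm $B^{O(1)}$. Rankin's trick then gives $\phi_M(t)\ll B^\epsilon$. Since $g$ and $h$ vanish on $Z$, there are $O(B^{m-2})$ points in $\mathcal B\cap Z(F)$, and at these $\phi_M(t)\ll M^{1+\epsilon}$. By Proposition~\ref{p:unif}, the sum in Theorem~\ref{T:general} therefore equals
\[
\sum_{\Nm\fr\leq M}\ \sum_{t\in\cO^m\cap B^{1/d}R}\phi(\fr;t)+O(B^{m+\epsilon}/M).
\]
Let $\nu(\fr)$ be the mean value of $\phi(\fr;\cdot)$, and write the inner sum as $\nu(\fr)\Vol(R)B^m+E(\fr)$. We have $|\nu(\fr)|\leq\beta(\fr)$, so \eqref{eq:beta} gives
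\[
\sum_{\Nm\fr\leq M}\nu(\fr)=\prod_v\int_{\cO_v^m}\phi_v+O(M^{-1+\epsilon}).
\]
These errors are acceptable, and it remains to bound the sum of the $E(\fr)$.

\medskip\noindent{\bf Step 2: The case $F\neq\Q$.}
The period $\fn:=\fr\rad\fr$ has norm at most $M^2=B$. Since $R$ is regular, each coset modulo $\fn$ has $\Vol(R)(B/\Nm\fn)^m+O((B/\Nm\fn)^{m-1/d})$ points in $B^{1/d}R$. Hence
\[
\sum_{\Nm\fr\leq M}|E(\fr)|\ll B^{m-1/d}\sum_{\substack{\Nm\fn\leq B\\ \fn\text{ squarefull}}}(2C)^{\omega(\fn)}\,\Nm\fn^{-1+1/d}.
\]
The last sum is $O(B^\epsilon)$ for $d=2$ and $O(1)$ for $d\geq3$, as required.

\medskip\noindent{\bf Step 3: The case $F=\Q$.}
Write a positive integer $r\leq B^{2/3}$ as $ar_1$, where $a$ is squarefree, $r_1$ is squarefull, and $(a,r_1)=1$. The integer $b:=r_1\rad r_1$ is cubefull, determines $r_1$, and is at most $r_1^{3/2}$. Thus $a^3b^2\leq r^3\leq B^2$. In other words, $Y:=B/(ab)$ satisfies $Y\geq\sqrt a$.

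The function $\phi(r;\cdot)$ is supported on $O(B^\epsilon(ab)^m/(a^2b))$ cosets modulo $ab$. On such a coset, write $t=t_0+abu$. The factors of $\phi(r;t)$ at primes dividing $r_1$ are constant. The factor at a prime $p\mid a$ is a conical function of $u$, by Proposition~\ref{p:conical}, since $ab/p$ is a unit at $p$. As $u$ ranges over the integer points of a translate of $YR$, Proposition~\ref{p:fourier} gives
\[
E(r)\ll B^\epsilon\,\frac{(ab)^m}{a^2b}\,Y^m\Bigl(\frac a{Y^2}\Bigr)^{1/3}=\frac{B^{m-2/3+\epsilon}}{a\,b^{1/3}}.
\]
There are $O(x^{1/3})$ cubefull integers up to $x$. So the sum of $a^{-1}b^{-1/3}$ over $a,b\leq B$ is $O(\log^2B)$. This proves Theorem~\ref{T:general}.\hfill$\Box$

\subsection{Counting locally soluble fibres}

Covering $X$ by finitely many affine open sets shows that the existence of a point on a fibre is a first order condition on the parameters. By Proposition~\ref{p:qe} and Lemma~\ref{l:split}, the characteristic functions of local solubility form an admissible system. When the base is $\PP^n$, we take $m=n+1$, and replace $Z$ by the union of its affine cone and the origin.

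At the archimedean places, the soluble parameters form a semialgebraic set, by the Tarski--Seidenberg theorem. The boundary of any dilate of this set lies in a real hypersurface of bounded degree. Inside a fixed ball, the $\delta$-neighbourhood of such a hypersurface has volume $O(\delta)$, uniformly in its coefficients \cite{Wo}. So intersecting a regular region with any dilate of the soluble set gives a regular region, with a uniform constant.

\begin{proof}[Proof of Theorem~\ref{T:aff}]
Apply Theorem~\ref{T:general} to the region $\{t\in R:X_{Bt}(\R)\neq\emptyset\}$. The omitted points of $Z(\Q)$ contribute $O(B^{m-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:proj}]
Choose integral ideals $\fa$ representing the ideal classes of $F$. Each point of $\PP^n(F)$ has a coordinate vector $t$ whose entries generate one of these ideals, and $t$ is unique up to a unit. Its height is $\Nm\fa^{-1}\prod_{v\mid\infty}\max_i|t_i|_v$.

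Schanuel \cite{Sch} constructs a fundamental domain in $F_\infty^m$ for a free subgroup of $\cO^\times$ complementary to the roots of unity. It is a cone, defined by conditions on the numbers $\max_i|t_i|_v$. Its subset $R_0$ on which $\prod_{v\mid\infty}\max_i|t_i|_v\leq1$ is bounded with Lipschitz parametrizable boundary, and so is regular. Let $R\subset R_0$ be the subset on which the fibre is soluble at all archimedean places. Then $N(\pi;B)$, multiplied by the number of roots of unity in $F$, is the sum over $\fa$ of the number of $t\in\cO^m\cap(B\,\Nm\fa)^{1/d}R$ which generate $\fa$ and have soluble fibre at every finite place.

The conditions $\min_iv(t_i)=v(\fa)$ define an admissible system, with $f_i=t_i$ and $Z=\{0\}$. So Theorem~\ref{T:general} applies to each of these counts and gives the stated error term. Solubility over $F_v$ is invariant under scaling $t$. Its probability conditional on the value of $\max_i|t_i|_v$ is therefore $\sigma_v$. It follows that the main term is $\prod_v\sigma_v$ times the main term for the identity map of $\PP^n$, which is $c_{F,n}B^{n+1}$.
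\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:odd}]
Let $\phi_p$ be $-1$ if the discriminant is nonzero and $p$ is deficient, and $1$ otherwise. The curve has a rational divisor of degree $2$. By Riemann--Roch, it has a divisor of degree $g-1$ over $\Q_p$ if and only if its $(g+1)$st symmetric power has a $\Q_p$-point. This is a first order condition, so (a) and (b) hold. A curve with a $\Q_p$-point is not deficient at $p$, and the affine family of curves satisfies $(*)$. So (c) holds by Lemma~\ref{l:split}. Divide $[-1,1]^{2g+3}$ into two semialgebraic regions according to whether the real place is deficient, and apply Theorem~\ref{T:general} to each. This evaluates the difference between the numbers of even and odd Jacobians with the required error.
\end{proof}

\subsection{A family with a large error term}

We now prove Theorem~\ref{T:omega}. The excess comes from sums of real characters whose length is comparable to their conductor, a range studied by Conrey, Farmer and Soundararajan \cite{CFS}. We detect it as a singularity of a Mellin transform. In this subsection $q$ denotes a squarefree integer, and $\cP$ is the set of primes congruent to $3$ modulo $4$.

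We use three known results about real primitive characters $\chi$ of conductor at most $Q$.
\begin{itemize}
\item[(L1)] We have $\sum_\chi|L(z,\chi)|^4\ll Q^{1+\epsilon}$, locally uniformly in $1/2\leq\Re z<1$ \cite[Theorem 2]{HB}.
\item[(L2)] Let $y=(\log Q)^{40}$. At most $O(Q^{3/5+\epsilon})$ of the functions $L(z,\chi)$ have a zero with $\Re z\geq3/4$ and $|\Im z|\leq y+3$ \cite[Theorem 3]{HB}.
\item[(L3)] If $\chi$ is nontrivial and there is no such zero, then $\log L(x,\chi)=\sum_{p\leq y}\chi(p)p^{-x}+O(1)$ for $4/5\leq x\leq1$ \cite[Lemma 8.2]{GS}.
\end{itemize}

\medskip\noindent{\bf Step 1: The local conditions.}
The quadric \eqref{eq:quadric} satisfies the Hasse principle and has real points. Its discriminant has $2$-adic valuation $1$, so it has a $\Q_2$-point. Let $p$ be odd. The quadric has no $\Q_p$-point exactly when two of $s$, $t$, $s+t$ have odd valuation, the third has even valuation, and the two resulting binary forms are anisotropic. The least of these three valuations occurs at least twice, so the even one must be strictly the largest. If it is that of $s+t$, then $sx_1^2+tx_2^2$ is isotropic. If it is that of $s$, the binary forms are equivalent to $x_0^2-sx_1^2$ and $t(x_2^2+x_3^2)$. The remaining case is symmetric.

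Thus only primes in $\cP$ impose a condition. Write $\langle s\rangle_p$ for the Legendre symbol of $sp^{-v_p(s)}$. For $p\in\cP$, the indicator of solubility is $\phi_p(s,t)=1-e_p(s,t)-e_p(t,s)$, where
\[
e_p(s,t):=\begin{cases}\frac12(1-\langle s\rangle_p)&\text{if $v_p(s)$ is even, $v_p(t)$ is odd, and $v_p(s)>v_p(t)$,}\\0&\text{otherwise.}\end{cases}
\]

\medskip\noindent{\bf Step 2: Reduction to one variable.}
Let $a$ be a product of powers of primes in $\cP$, and let $q\mid a$ be such that $v_p(a)$ is even for all $p\mid q$. Put
\[
A_{a,q}(s):=1_{s\equiv1\,(4)}\,1_{a\mid s}\prod_{p\mid q}\Bigl(\frac{sp^{-v_p(a)}}p\Bigr).
\]
Using $1_{v_p(s)=i}=1_{p^i\mid s}-1_{p^{i+1}\mid s}$, we expand
\[
1_{s\equiv t\equiv1\,(4)}\prod_{p\in\cP}\phi_p(s,t)=\sum c(a,q;a',q')\,A_{a,q}(s)\,A_{a',q'}(t).
\]
In this sum $a$ and $a'$ have the same prime factors, $aa'$ is cubefull, $(q,q')=1$, and the coefficients are $O(1)^{\omega(a)}$. Write $\sum_{s\leq B}A_{a,q}(s)=\mu_{a,q}B+E_{a,q}(B)$, where $\mu_{a,1}=1/(4a)$ and $\mu_{a,q}=0$ for $q>1$. By the P\'olya--Vinogradov inequality, for all $B>0$ we have
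\begin{equation}\label{eq:PV}
E_{a,q}(B)\ll\min\bigl(\sqrt q\log2q,\ B/a\bigr)\ll q^{1/3}(B/a)^{1/2}.
\end{equation}
The series $\sum|c(a,q;a',q')|(qq')^{1/3}(aa')^{-1/2}$ converges, being dominated by an Euler product with factors $1+O(p^{-7/6})$. Hence the products $E_{a,q}E_{a',q'}$ contribute $O(B)$ to $N(B)$. Put
\[
c_0:=\sum c(a,q;a',q')\mu_{a,q}\mu_{a',q'},\qquad\delta(s):=\prod_{p\in\cP}\int_{\Z_p}\phi_p(s,t)\,dt.
\]
By the symmetry between $s$ and $t$, we obtain
\begin{equation}\label{eq:ND}
N(B)=c_0B^2+\tfrac12BD(B)+O(B),
\end{equation}
where
\begin{equation}\label{eq:D}
D(B):=\sum_{\substack{s\leq B\\ s\equiv1\,(4)}}\delta(s)-4c_0B=4\sum c(a,q;a',1)\,\mu_{a',1}E_{a,q}(B).
\end{equation}
In particular $D(B)\ll B^{1/2}$, so the constant $c$ in Theorem~\ref{T:omega} could only be $c_0$.

\medskip\noindent{\bf Step 3: The Mellin transform.}
For $i\geq0$, let $\varepsilon_p(i)$ be half the volume of the set of $t\in\Z_p$ such that $v_p(t)$ is odd and less than $i$ (if $i$ is even), or even and greater than $i$ (if $i$ is odd). Then
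\[
\varepsilon_p(0)=0,\qquad\varepsilon_p(1)\leq p^{-2},\qquad\varepsilon_p(2)=\frac{p-1}{2p^2},\qquad0\leq\varepsilon_p(i)\leq\frac1{2(p+1)}.
\]
If $v_p(s)=i$, the factor of $\delta(s)$ at $p$ is $1-\varepsilon_p(i)+1_{2\mid i}\,\varepsilon_p(i)\langle s\rangle_p$. Expand the product, letting $q$ be the product of the primes at which the last term is chosen. Detect the condition $s\equiv1\pmod4$ with the two characters $\psi$ modulo $4$, and write $\chi=\chi_{q,\psi}:=\psi\cdot(\frac\cdot q)$. The Dirichlet series belonging to $(q,\psi)$ is then $\frac12G_{q,\psi}(z)L(z,\chi)$, where
\[
G_{q,\psi}(z):=\prod_{p\mid q}\Bigl(\sum_{2\mid i}\frac{\varepsilon_p(i)}{p^{iz}}\Bigr)\prod_{\substack{p\in\cP\\ p\nmid q}}\Bigl(1-\frac{\chi(p)}{p^z}\Bigr)\Bigl(\sum_{i\geq0}\frac{(1-\varepsilon_p(i))\chi(p)^i}{p^{iz}}\Bigr).
\]
Let $\sigma=\Re z\in[1/6,1]$. The factors with $p\nmid q$ are $1+O(p^{-1-2\sigma})$, so $G_{q,\psi}(z)\ll q^{-1-2\sigma+\epsilon}$.

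For $0<\sigma<1$, the integral $z\int_0^\infty E_{a,q}(B)B^{-z-1}dB$ is the analytic continuation of $\sum_sA_{a,q}(s)s^{-z}$. By \eqref{eq:PV}, we may integrate \eqref{eq:D} term by term when $1/2<\sigma<1$. Grouping the terms according to $q$ gives
\begin{equation}\label{eq:mellin}
z\int_0^\infty D(B)B^{-z-1}\,dB=\frac12\sum_{q,\psi}G_{q,\psi}(z)L(z,\chi_{q,\psi}).
\end{equation}
By (L1), H\"older's inequality and the functional equation, the sum of $|L(z,\chi_{q,\psi})|$ over $q\leq Q$ is $O(Q^{\max(1,3/2-\sigma)+\epsilon})$. So the right hand side of \eqref{eq:mellin} converges locally uniformly in $1/6<\sigma<1$.

Suppose that $N(B)=c_0B^2+O(B^\theta)$ with $1<\theta<7/6$. By \eqref{eq:ND}, the left hand side of \eqref{eq:mellin} is then holomorphic in $\theta-1<\sigma<1$. Hence the right hand side stays bounded as $z$ decreases to $1/6$ along the real axis. We show that it does not.

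\medskip\noindent{\bf Step 4: Divergence at $z=1/6$.}
Let $z=\sigma\in(1/6,1/5]$. Every factor of $G_{q,\psi}(\sigma)$ is positive. This is clear unless $\chi(p)=-1$. In that case, with $x=p^{-\sigma}\leq3^{-1/6}<5/6$, we have
\[
\sum_{i\geq0}(1-\varepsilon_p(i))(-x)^i\geq\frac1{1+x}-\frac{x^2}{8(1-x^2)}>\frac14.
\]
It follows that $G_{q,\psi}(\sigma)>0$ for all $q$, and that $G_{q,\psi}(\sigma)\gg q^{-1-2\sigma}$ when $q$ is prime.

The terms with $q=1$ are bounded. For $q>1$, let $\chi^*$ be the primitive character inducing $\chi_{q,\psi}$. Its conductor is $q$ or $4q$. The functional equation gives
\[
L(\sigma,\chi_{q,\psi})=\rho\,q^{1/2-\sigma}L(1-\sigma,\chi^*),
\]
where $\rho$ lies between two positive constants. Split the sum into ranges $Q/8<q\leq Q/4$, with $Q$ a power of $2$; any fixed number of ranges contributes $O(1)$. By the convexity bound $L(1-\sigma,\chi^*)\ll Q^{1/10+\epsilon}$, the exceptional characters in (L2) contribute $O(Q^{3/5-1+1/10+\epsilon})$ to each range. Their total is bounded. All other terms are positive, since for them $L(x,\chi^*)$ has no real zero with $x\geq3/4$.

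Among these other terms, keep only those with $\psi$ principal and $q\in\cP$ prime, so that $\chi^*=(\frac\cdot q)$. By quadratic reciprocity and the Siegel--Walfisz theorem, the average of $(\frac pq)$ over these $q$ is $O(1/y)$ for each prime $p\leq y$, once $Q$ is large. The exceptional $q$ are too few to affect this. By (L3), the average of $\log L(1-\sigma,\chi^*)$ is $O(1)$. By Jensen's inequality, the average of $L(1-\sigma,\chi^*)$ is $\gg1$. So each range with $Q$ large contributes $\gg Q^{1/2-3\sigma}/\log Q$, uniformly in $\sigma$. The sum of these quantities over $Q=2^k$ tends to infinity as $\sigma$ decreases to $1/6$. This contradiction proves Theorem~\ref{T:omega}.\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{Bh} M.~Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.
\bibitem{BCF} M.~Bhargava, J.~Cremona and T.~Fisher, The proportion of plane cubic curves over $\Q$ that everywhere locally have a point, {\it Int. J. Number Theory} {\bf12} (2016).
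\bibitem{BCFJK} M.~Bhargava, J.~Cremona, T.~Fisher, N.~Jones and J.~Keating, What is the probability that a random integral quadratic form in $n$ variables has an integral zero?, {\it Int. Math. Res. Not.} (2016).
\bibitem{BBL} M.~Bright, T.~Browning and D.~Loughran, Failures of weak approximation in families, {\it Compos. Math.} {\bf152} (2016).
\bibitem{BHB} T.~Browning and D.~R.~Heath-Brown, The geometric sieve for quadrics, {\it Forum Math.} {\bf33} (2021).
\bibitem{CFS} J.~B.~Conrey, D.~Farmer and K.~Soundararajan, Transition mean values of real characters, {\it J. Number Theory} {\bf82} (2000).
\bibitem{De} J.~Denef, Proof of a conjecture of Colliot-Th\'el\`ene and a diophantine excision theorem, {\it Algebra Number Theory} {\bf13} (2019).
\bibitem{Ek} T.~Ekedahl, An infinite version of the Chinese remainder theorem, {\it Comment. Math. Univ. St. Paul.} {\bf40} (1991).
\bibitem{GS} A.~Granville and K.~Soundararajan, Large character sums, {\it J. Amer. Math. Soc.} {\bf14} (2001).
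\bibitem{HB} D.~R.~Heath-Brown, A mean value estimate for real character sums, {\it Acta Arith.} {\bf72} (1995).
\bibitem{Hu} Z.~Huang, Equidistribution of rational points and the geometric sieve for toric varieties, arXiv:2111.01509.
\bibitem{LSS} D.~Loughran, A.~Skorobogatov and A.~Smeets, Pseudo-split fibers and arithmetic surjectivity, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf53} (2020).
\bibitem{LS} D.~Loughran and A.~Smeets, Fibrations with few rational points, {\it Geom. Funct. Anal.} {\bf26} (2016).
\bibitem{Ma} A.~Macintyre, On definable subsets of $p$-adic fields, {\it J. Symbolic Logic} {\bf41} (1976).
\bibitem{Pas} J.~Pas, Uniform $p$-adic cell decomposition and local zeta functions, {\it J. Reine Angew. Math.} {\bf399} (1989).
\bibitem{PS} B.~Poonen and M.~Stoll, The Cassels--Tate pairing on polarized abelian varieties, {\it Ann. of Math.} {\bf150} (1999); and A local-global principle for densities, in {\it Topics in number theory}, Kluwer, 1999.
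\bibitem{PV} B.~Poonen and J.~F.~Voloch, Random Diophantine equations, in {\it Arithmetic of higher-dimensional algebraic varieties}, Progr. Math. {\bf226}, Birkh\"auser, 2004.
\bibitem{PR} A.~Prestel and P.~Roquette, {\it Formally $p$-adic fields}, Lecture Notes in Math. {\bf1050}, Springer, 1984.
\bibitem{Sch} S.~Schanuel, Heights in number fields, {\it Bull. Soc. Math. France} {\bf107} (1979).
\bibitem{Se} J.-P.~Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, {\it Publ. Math. IH\'ES} {\bf54} (1981).
\bibitem{ST} A.~Shankar and T.~Taniguchi, Secondary terms in the first moment of $|{\rm Sel}_2(E)|$, arXiv preprint, December 2024.
\bibitem{Wo} R.~Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, {\it Pacific J. Math.} {\bf159} (1993).
\end{thebibliography}

\end{document}
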